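\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rs}{R^\star}
\newcommand{\Rm}{R_{\msf{MC}}}
\newcommand{\Rb}{R_{\msf{BP}}}
\newcommand{\Ru}{R_{\msf{UBP}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Branch-Point Deduplication: Constant Redundancy and Unconditional Asymptotic Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niesen modeled the input of a deduplication system as $B$ blocks, drawn from $A$ unknown random strings of mean length $L$ and concatenated without delimiters. He showed that multi-chunk deduplication has redundancy $O(B\log(ABL))$, which makes it order optimal in a range of parameters. We introduce branch-point deduplication, which learns the block boundaries from the data in near-linear time. For $B$ subexponential in $L$, its redundancy is $O(\min\{A,B\})$ bits, and it drops to $O(1)$ bits for the entire sequence once $B\geq 10A\log A$. A variant that knows no source parameter is asymptotically optimal over the whole range of the model. It is always within a factor $1+O(\log(L)/L)$ of optimal, and a converse shows that no universal code improves on this order.
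\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}

A deduplication system cuts its input into chunks and stores each distinct chunk once. The cuts are usually placed at the occurrences of a fixed anchor string \cite{muthitacharoen01}. They are therefore unrelated to the boundaries of the objects that actually repeat.

Niesen \cite{niesen19} quantified the resulting loss. His source concatenates $B$ blocks drawn from an unknown alphabet of $A$ strings of mean length $L$. His main result \cite[Theorem~3 and its proof]{niesen19} compares the expected length $\Rm$ of multi-chunk deduplication with the expected length $\Rs$ of the best prefix-free code:
\begin{equation}
\label{eq:niesen}
\Rm-\Rs\leq O\bigl(B\log(ABL)\bigr).
\end{equation}
This gives $\Rm=O(\Rs)$ if $B^\varepsilon\leq A\leq(1-\varepsilon)B$ and $L\leq A^{\varepsilon/3}$. It gives $\Rm/\Rs\to1$ if $A\leq B\leq o(AL/\log(AL))$.

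The bound \eqref{eq:niesen} charges a synchronization penalty to every block, so it is weakest when the data is most repetitive. Yet repetition reveals the boundaries, because the copies of a string stop agreeing close to where the string ends. We show that an efficient scheme can exploit this. The penalty is then paid at most once per distinct block, and it shrinks as the number of copies grows.

\subsection{Summary of Contributions}

We propose \emph{branch-point deduplication}, which runs in time $n\log^{O(1)}n$ on $n$ input bits, and prove the following.
\begin{itemize}
\item With the source parameters known, as in \cite{niesen19}, its redundancy is $O(1+\min\{A,B\}2^{-B/(10A)})$ whenever $B\leq2^{L/60}$. For highly repetitive sources, this also determines $\Rs$ up to an additive constant.
\item With no parameter known, the ratio of its rate to $\Rs$ tends to one as $B\to\infty$, uniformly over all sources in the model. The ratio never exceeds $1+O(\log(L)/L)$.
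\item The order $\log(L)/L$ is optimal for codes that do not know the length distribution. In a wide regime the minimax redundancy is $(1+o(1))A\log(L/A)$, and the scheme attains it.
\item Multi-chunk deduplication is not order optimal over the whole model, for any choice of anchor length. A change of scheme is therefore necessary.
\end{itemize}

\subsection{Related Work}

Later information-theoretic work has mostly generalized the source. Lou and Farnoud \cite{lou22} allow random substitutions and obtain constant-factor guarantees for blocks of equal length. Motamen, Lou, and Farnoud \cite{motamen26} analyze the variable-length and multi-chunk schemes under a constant edit model. Vestergaard, Zhang, and Lucani \cite{vestergaard19} deduplicate similar chunks of fixed length. To our knowledge, \eqref{eq:niesen} has remained the best general guarantee for a deduplication scheme on the original source.

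Several of our ingredients are known. Segmenting a text where its continuations branch goes back to Z.~Harris \cite{harris55}. Our chunks are close relatives of the unitigs of a de Bruijn graph \cite{chikhi19} and of the maximal repeats used in grammar compression \cite{furuya18}. Chunking that adapts to observed repetitions appears in the systems literature \cite{kruus10,lu10}. Separating a sequence into a dictionary and a pattern follows \cite{orlitsky04}. The expression $A\log(L/A)$ is familiar from worst-case coding of memoryless sources over large alphabets \cite{santhanam04}, and our converse uses the mutual-information method of \cite{davisson73}. From \cite{niesen19} we borrow the union bound on repeated substrings and the argument for the crude entropy bound \eqref{eq:crude}. Our contribution is a rule for cutting and encoding at branch points whose total cost can be matched with the entropy.

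\subsection{Organization}

Section~\ref{sec:setting} defines the source and the schemes, Section~\ref{sec:results} states the results, and Section~\ref{sec:conclusion} discusses what remains open. The appendices contain the proofs.

\section{Problem Setting}
\label{sec:setting}

\subsection{Source Description}

We use the model of \cite{niesen19} unchanged. Logarithms are binary, and $\ell(\cdot)$ denotes length. Let $P_{\msf L}$ be a distribution on the integers with mean $L$ and support in $[L/2,2L]$. Let $2\leq A\leq2^{L/2-1}$, so that $L\geq4$, and let $B\geq2$. We call such parameters \emph{admissible} and write
\[
K\defeq\min\{A,B\},\qquad\lambda\defeq B/A.
\]
Lengths $\msf L_1,\dots,\msf L_A$ are drawn independently from $P_{\msf L}$. Given these, the \emph{source symbols} $\mc X=(\msf X_1,\dots,\msf X_A)$ are uniform over all tuples of distinct binary strings with $\ell(\msf X_a)=\msf L_a$. Indices $\msf J=(\msf J_1,\dots,\msf J_B)$ are drawn independently and uniformly from $\{1,\dots,A\}$. The \emph{source blocks} are $\msf Y_b\defeq\msf X_{\msf J_b}$. The encoder observes only the concatenation $\msf S\defeq\msf Y_1\cdots\msf Y_B$, whose length we denote by $n$.

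\subsection{Deduplication Schemes}

\subsubsection*{Multi-chunk deduplication}
In the scheme of \cite{niesen19} with anchor length $M$, each chunk is the shortest prefix of the remaining input that has length at least $2^{M-1}$ and ends in $0^M$. The last chunk may be incomplete. New chunks are written verbatim, in groups, and enter a dictionary. At an old chunk, the encoder locates its first occurrence and extends the match over as many chunks as possible. It describes this group by its size and by a pointer, whose length is at least the logarithm of the dictionary size.

\subsubsection*{Branch-point chunking}
Fix an integer $w\geq1$. Denote the bits of $\msf S$ by $\msf S_1,\dots,\msf S_n$ and set $\msf S_0=\msf S_{n+1}=\#$. \emph{Position} $t$ is the gap between $\msf S_t$ and $\msf S_{t+1}$. A \emph{window} consists of $3w$ consecutive bits of $\msf S$. A position $0<t<n$ is
\begin{itemize}
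\item a \emph{fork} if a window ends at $t$ and some equal window is followed by a character other than $\msf S_{t+1}$;
\item a \emph{join} if a window starts at $t$ and some equal window is preceded by a character other than $\msf S_t$.
\end{itemize}
Sort the forks and joins, and split them into \emph{clusters} wherever two neighbors are more than $2w$ apart. Each cluster ends one chunk and starts the next. The left chunk ends at the first fork of the cluster, or at the last join if there is no fork. The right chunk starts at the last join, or at the first fork if there is no join. The first chunk starts at $0$, and the last one ends at $n$.

The \emph{overlap} of two consecutive chunks is the end of the left one minus the start of the right one. The chunking is \emph{valid} if all overlaps are nonnegative and equal ordered pairs of consecutive chunks have equal overlaps. The sequence $\msf S$ is then determined by the chunks and one overlap per distinct pair. Let $C$ be the number of chunks and $U$ the number of distinct chunks.

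\begin{example}
Let $\msf J=(1,2,3,1,4,2,3)$. Suppose that the symbols have length at least $4w$ and contain no repeated $w$-bit string. Suppose also that $\msf X_2$ starts with $00$, that $\msf X_4=0\msf X_4'$ starts with $01$, and that $\msf X_1$ and $\msf X_4$ end in different bits. The chunks are $\msf X_10$, $\msf X_2\msf X_3$, $\msf X_10$, $\msf X_4'$, $\msf X_2\msf X_3$, with overlaps $1,0,0,0$. The cut after $\msf X_1$ is one bit late, and the boundary inside $\msf X_2\msf X_3$ is missed.
\end{example}

\subsubsection*{Informed encoding}
Header integers $j\geq1$ are written with the Elias code \cite{elias75} in at most $2\log j+1$ bits. All other choices are made in one arithmetic code \cite{witten87}, in which a choice of probability $p$ costs $\log(1/p)$ bits.

The informed encoder knows $A$, $B$, and $P_{\msf L}$. If $L\geq8$, it takes $w$ to be the largest power of two not exceeding $L/8$. Set
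\[
\nu\defeq\min\{\lambda,A\},\qquad\eta\defeq2^{-1-\lfloor\nu/9\rfloor},\qquad g(j)\defeq(1-\eta)\eta^j\quad(j\geq0).
\]
Let $\mu$ be the law of $\msf L'_0+\dots+\msf L'_{\msf G_1}+\msf G_2-\msf G_3$, where the $\msf L'_i\sim P_{\msf L}$ and $\msf G_i\sim g$ are all independent. If the chunking is valid, $C\leq B$, and $U\leq A$, the encoder proceeds as follows.
\begin{enumerate}
\item It writes $B-C+1$ in the header.
\item It encodes the chunks in order. When the dictionary has $u$ entries, each entry has probability $1/A$, and the choice ``new'' has probability $1-u/A$. A new chunk is described by its length, using $\mu$, and by its bits verbatim.
\item It encodes one overlap per distinct pair of consecutive chunks, using $g$.
\end{enumerate}

\subsubsection*{Universal encoding}
Laplace's sequential add-one rule on $k$ letters gives a string $x_1\cdots x_m$ the probability $\binom{m+k-1}{m}^{-1}$ divided by the number of its rearrangements. For every distribution $\pi$, its cost is therefore at most
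\begin{equation}
\label{eq:laplace}
\sum_{i=1}^m\log\frac1{\pi(x_i)}+\log\binom{m+k-1}{m}.
\end{equation}
The universal encoder knows nothing about the source. It tries each power of two $w\leq n$ that gives a valid chunking. Its header contains $\lceil\log n\rceil$, $1+\log w$, $C$, and $U$. In Step~2 it replaces $A$ by $U$, and it describes a length $l$ by $\lfloor l/w\rfloor$ in unary and by $l\bmod w$ under the add-one rule. In Step~3 it writes an overlap $j$ as $1^j0$ and applies the binary add-one rule to the concatenation of these words.

\subsubsection*{Safeguards}
When the blocks are very short relative to $\log A$ or $\log B$, two standard methods take over.
\begin{itemize}
\item \emph{Copy mode} is a version of LZ77 \cite{ziv77} with parameters $0\leq p,q\leq\lceil\log n\rceil$. It splits $\msf S$ into phrases of at most $2^p$ bits. A phrase is described by $p$ bits for its length, a flag, and either its bits or a $q$-bit pointer to an earlier occurrence that starts among the first $2^q$ bits. The cheapest splitting is used.
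\item \emph{Fixed-length mode} has a parameter $1\leq d\leq\log n$. It encodes the $\lfloor n/d\rfloor$ consecutive $d$-bit pieces of $\msf S$ by the add-one rule on $2^d$ letters and writes the remaining bits verbatim.
\end{itemize}
Both modes start with $n$ and their parameters, which takes $O(\log n)$ bits. Each of our two encoders outputs the shortest among its available branch-point encodings and all safeguard encodings, preceded by a two-bit flag. The resulting codes are prefix free. Their expected lengths are denoted by $\Rb$ (informed) and $\Ru$ (universal).

\subsubsection*{Complexity}
Encoding and decoding take time $n\log^{O(1)}n$. Only $O(\log^2n)$ parameter values are tried. A suffix array yields the classes of equal windows, and hence the forks and joins. It also yields the longest permitted match at each position, after which the cheapest splitting is found by dynamic programming with range-minimum queries.

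The arithmetic code makes $O(n)$ choices, each among $O(n)$ alternatives. Rounding the probabilities upward with error $O(n^{-2})$ and renormalizing thus costs $O(1)$ bits in total, and $O(\log n)$-bit arithmetic suffices. The decoder knows the order of $n$, from $BL$ or from the header. Since $\eta\leq1/2$, the law $\mu$ is obtained to this accuracy from $O(\log n)$ fast convolutions.

\subsection{Performance Metric}

The best prefix-free code for given $A$, $B$, and $P_{\msf L}$ has expected length, or rate, satisfying $H(\msf S)\leq\Rs\leq H(\msf S)+1$. A scheme with rate $R$ has \emph{redundancy} $R-\Rs$, which we do not normalize. Following \cite{niesen19}, it is \emph{order optimal} if $R/\Rs=O(1)$ and \emph{asymptotically optimal} if $R/\Rs\to1$ as $B\to\infty$, where $A$ and $P_{\msf L}$ may vary with $B$. All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ below are absolute.

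\section{Main Results}
\label{sec:results}

Our first result replaces \eqref{eq:niesen}. It involves the quantity
\[
\delta\defeq\min\bigl\{\log L,\;K^22^{-L/20}\bigr\},
\]
which accounts for accidental matches within the alphabet. Note that $\delta B\leq1$ whenever $B\leq2^{L/60}$.

\begin{theorem}
\label{thm:informed}
For all admissible parameters, informed branch-point deduplication satisfies
\[
0\leq\Rb-\Rs\leq O\bigl(1+K2^{-B/(10A)}+\delta B\bigr).
\]
In particular, $\Rb=\Rs+O(1)$ if $10A\log A\leq B\leq2^{L/60}$.
\end{theorem}

Appendices~\ref{app:chunking} and~\ref{app:informed} give the proof. The bound is always $O(B\log L)$, so its order never exceeds that of \eqref{eq:niesen}. The condition $B\leq2^{L/60}$ holds by a wide margin for the sizes quoted in \cite{niesen19}, where blocks have kilobytes or more and $B\leq10^9$. Under this condition, the redundancy is at most a constant per distinct block. The proof also identifies the optimal rate.

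\begin{corollary}
\label{cor:entropy}
For admissible parameters with $10A\log(AL)\leq B\leq2^{L/60}$,
\[
\Rs=B\log A+A\bigl(L+H(P_{\msf L})\bigr)-\log A!+O(1).
\]
\end{corollary}

\begin{example}
Let $A=2$, and let the symbol length be $B/3$ or $B/3+1$ with equal probability. By \cite{niesen19}, fixed-length deduplication with chunk length $B/3$ loses a factor $\Omega(B)$, and variable-length deduplication loses a factor $O(\log^3B)$. By the results above, both $\Rs$ and $\Rb$ equal $5B/3+O(1)$.
\end{example}

The next theorem needs neither knowledge of the parameters nor any condition on them.

\begin{theorem}
\label{thm:universal}
For all admissible parameters, universal branch-point deduplication satisfies
\begin{equation}
\label{eq:univ_add}
\Ru-\Rs\leq K\log(1+L/K)+O\bigl(K+\log B+\log\log L+\delta B\bigr)
\end{equation}
and
\begin{equation}
\label{eq:univ_ratio}
1\leq\frac{\Ru}{\Rs}\leq1+O\Bigl(\min\Bigl\{\frac{\log L}{L},\frac{L^2}{\log B}\Bigr\}\Bigr).
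\end{equation}
Hence $\Ru/\Rs\to1$ as $B\to\infty$, uniformly over all admissible $A$ and $P_{\msf L}$.
\end{theorem}

This is proved in Appendix~\ref{app:universal}.

\begin{example}
Let $A=\sqrt B$, and let all symbols have length $\sqrt B$. Here $\Rs=\Theta(B\log B)$, and \eqref{eq:niesen} permits a redundancy of the same order. The redundancy of branch-point deduplication is $O(\sqrt B)$ with the universal encoder and $O(1)$ with the informed one.
\end{example}

The leading term in \eqref{eq:univ_add} pays for not knowing $P_{\msf L}$. Appendix~\ref{app:converse} shows that unlimited computation does not avoid it.

\begin{theorem}
\label{thm:converse}
Let $B\geq A\geq2$, and let $L\geq16A$ be an integer. For every prefix-free code, which may depend on $A$, $B$, and $L$, there is an admissible $P_{\msf L}$ with mean $L$ under which its rate $R$ satisfies
\[
R-\Rs\geq\gamma A\log(L/A)-O\bigl(A\log\log(L/A)\bigr),
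\]
where $\gamma\defeq\max\{1/15,\,1-5\lambda e^{-\lambda/4}\}$.
\end{theorem}

This has two consequences. First, take $A=2$ and $B=L$, so that $\Rs=O(L)$. For large $L$, every code then has $R/\Rs\geq1+\Omega(\log(L)/L)$ for some $P_{\msf L}$. The order $\log(L)/L$ in \eqref{eq:univ_ratio} is thus optimal.

Second, suppose that $B/A\to\infty$, $L/A\to\infty$, and $\log B=o(A\log(L/A))$. Then $\log B=o(L)$, and both Theorem~\ref{thm:converse} and \eqref{eq:univ_add} give $(1+o(1))A\log(L/A)$. In this regime, the scheme attains the minimax redundancy including its leading constant.

Finally, Appendix~\ref{app:multi} shows that a sharper analysis of the multi-chunk scheme could not have given Theorem~\ref{thm:universal}.

\begin{theorem}
\label{thm:multi}
Let $A=2$, let both symbols have length $L$, and let $B\geq L$. For $L$ large enough and every anchor length $M$, we have $\Rm/\Rs\geq\Omega(\log\log L)$.
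\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

Cutting at branch points makes deduplication asymptotically optimal for every source in Niesen's model. For long and frequently repeated blocks, it comes within a constant number of bits of the entropy. We have not proved constant redundancy for $B<10A\log A$ or for $B>2^{L/60}$, and we do not know whether an efficient scheme can achieve it there. The numerical constants have not been optimized. The scheme also reads its input more than once and indexes every window, so it needs more working memory than anchor-based chunking. A one-pass version with the same guarantees would be of interest.

\appendices

\section{Analysis of Branch-Point Chunking}
\label{app:chunking}

Assume $L\geq8$, and let $w$ be the power of two in $(L/16,L/8]$. Every block then has at least $4w$ bits. We first define an ideal parsing in terms of $\msf J$ and then compare the chunks with it.

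Let $t_b\defeq\ell(\msf Y_1\cdots\msf Y_b)$ for $0\leq b\leq B$, and set $\msf J_0=\msf J_{B+1}=\#$. A symbol is \emph{used} if it occurs in $\msf J$. Let $\msf D\leq K$ be the number of used symbols. A used symbol $a$ \emph{forks} if its set of successors $\{\msf J_{b+1}:\msf J_b=a\}$ has at least two elements. It \emph{joins} if its set of predecessors does. Boundary $b\in\{1,\dots,B-1\}$ is \emph{visible} if $\msf J_b$ forks or $\msf J_{b+1}$ joins, and \emph{hidden} otherwise. Let $\msf F$ be the number of hidden boundaries.

The visible boundaries cut $\msf J$ into $\msf C\defeq B-\msf F$ \emph{segments}. If a boundary between $a$ and $a'$ is hidden, then every $a$ is followed by $a'$, every $a'$ is preceded by $a$, and all these boundaries are hidden. A symbol therefore determines the segment that contains it, as well as its place in that segment. Hence the distinct segments partition the used symbols. Number them $u=1,\dots,\msf U$ in order of first appearance, and let segment $u$ have $r_u$ symbols and $l_u$ bits. Then
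\begin{equation}
\label{eq:sizes}
\sum_{u=1}^{\msf U}(r_u-1)=\msf D-\msf U\leq\msf F.
\end{equation}

If $a$ forks and $\#$ is not among its successors, let $v^+(a)$ be the length of the longest common prefix of the strings $\msf X_{a'}$ over its successors $a'$. Otherwise let $v^+(a)\defeq0$. Define $v^-(a)$ in the same way from joins, predecessors, and suffixes. Put
\[
\msf T\defeq\sum_{(a,a')}\bigl(v^+(a)+v^-(a')\bigr),
\]
where the sum is over the \emph{distinct} pairs among $(\msf J_b,\msf J_{b+1})$, $1\leq b<B$. There are at most $\min\{B,A^2\}=A\nu$ such pairs. Note also that $K\leq A\nu$.

Let $\mc G$ be the event that no $w$-bit string occurs at two different places in the used symbols. Condition on $\msf J$ and the lengths. Two places in one symbol, even overlapping ones, carry the same string with probability $2^{-w}$. For places in different symbols the probability is at most $2^{1-w}$, since distinctness conditions two independent strings on an event of probability at least $1/2$. There are at most $2KL$ places, so
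\begin{equation}
\label{eq:good}
\Pp(\mc G^c)\leq4K^2L^22^{-L/16}=O\bigl(K^22^{-L/20}/L\bigr).
\end{equation}

\begin{lemma}
\label{lem:chunks}
On $\mc G$, the chunking is valid and has one chunk per segment. Two chunks are equal if and only if their segments are. The chunk of segment $u$ has length $l_u+e_u$, where $|e_u|<2w$ and $\sum_u|e_u|\leq2\msf T$. The overlaps of the distinct pairs of consecutive chunks sum to at most $\msf T$.
\end{lemma}

\begin{IEEEproof}
Label each bit of $\msf S$ by the symbol and the offset from which it was copied. Consider two equal windows. Each has at most one block boundary in its interior. Hence some range of $w$ consecutive offsets lies within a single block in each of the two windows. By $\mc G$, the labels agree on this range, and so they agree on the entire part of that block inside the windows. The rest of a window is shorter than a block. Thus \emph{equal windows contain the positions $t_0,\dots,t_B$ at the same offsets}, including at their ends.

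We now locate the forks. Let a window end at $t=t_b+j$, where $0\leq j<\ell(\msf Y_{b+1})$, and let an equal window end at $t'$. If $j\geq w$, then for both windows the last $w$ bits and the following bit lie in one block. Their labels agree by $\mc G$, so $t$ is not a fork.

If $j<w$, then $b\geq1$ and $t'=t_{b'}+j$ for some $b'$. Applying $\mc G$ to the $w$ bits before these boundaries gives $\msf J_{b'}=\msf J_b$. Conversely, every $b'$ with $\msf J_{b'}=\msf J_b$ and the same next $j$ bits gives an equal window. Distinct used symbols differ within their first $w$ bits. It follows that $[t_b,t_{b+1})$ contains a fork if and only if $b\geq1$ and $\msf J_b$ forks. These forks lie in $[t_b,t_b+w)$, and the first is at $t_b+v^+(\msf J_b)$.

By symmetry, $(t_{b-1},t_b]$ contains a join if and only if $b<B$ and $\msf J_{b+1}$ joins. These joins lie in $(t_b-w,t_b]$, and the last is at $t_b-v^-(\msf J_{b+1})$. Boundaries are at least $4w$ apart, so the clusters correspond exactly to the visible boundaries.

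Consider a segment that ends with the symbol $a$ at $t_b$. If $a$ forks, its chunk ends at $t_b+v^+(a)$, and the added bits depend only on $a$. Otherwise the chunk ends at $t_b-v^-(a')$, where $a'$ is the unique successor of $a$ and $v^-(\#)\defeq0$. Both statements also hold for $b=B$. The left end is symmetric, so equal segments give equal chunks.

Each end of a chunk is less than $w$ away from the corresponding end of its segment. Bits $w+1,\dots,2w$ of the chunk therefore exist and lie in the first block of the segment. By $\mc G$, equal chunks come from segments with the same first symbol, and hence from equal segments.

At a visible boundary between $a$ and $a'$, the overlap is $v^+(a)+v^-(a')$ if $a$ forks and $a'$ joins, and it is zero otherwise. This proves validity. Both cuts are within $v^+(a)+v^-(a')$ of the boundary. Distinct segments have distinct first symbols and distinct last symbols. So the overlaps of distinct pairs, the displacements of left ends of distinct chunks, and the displacements of their right ends each sum to at most $\msf T$ in absolute value.
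\end{IEEEproof}

We measure the total discrepancy between chunks and blocks by
\[
\Lambda\defeq\eta A\nu+(\msf F+\msf T)\log(1/\eta).
\]
Since $\eta\leq1/2$, we have $\log(1/g(j))\leq2\eta+j\log(1/\eta)$. Consequently, any $O(A\nu)$ nonnegative integers $j_i$ with sum $O(\msf F+\msf T)$ satisfy
\begin{equation}
\label{eq:geometric}
\sum_i\log\frac1{g(j_i)}=O(\Lambda).
\end{equation}

\begin{lemma}
\label{lem:moments}
We have $\E\msf F\leq2Be^{-\lambda/4}$, $\E\msf T\leq8B$, and $\E\Lambda=O(1+K2^{-\lambda/10})$.
\end{lemma}

\begin{IEEEproof}
Condition on $(\msf J_b,\msf J_{b+1})=(a,a')$. The other indices contain at least $(B-4)/2$ disjoint adjacent pairs. Each has the form $(a,a'')$ with $a''\neq a'$ with probability $(A-1)/A^2\geq1/(2A)$, and then $a$ forks. So boundary $b$ is hidden with probability at most $e^{-(B-4)/(4A)}\leq2e^{-\lambda/4}$.

Let $k_a$ be the number of distinct successors of $a$ other than $\#$. Condition on $\msf J$ and the lengths, and reveal the strings of these successors one by one. If those revealed so far share a $j$-bit prefix, the next one has this prefix with probability at most $2^{-j}$, because distinctness excludes only strings that have the prefix. Hence, for $k_a\geq2$,
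\[
\E\bigl(v^+(a)\mid\msf J\bigr)\leq\sum_{j\geq1}2^{-j(k_a-1)}\leq2^{2-k_a}.
\]
For $k_a=1$ we have $v^+(a)=0$. By reversal symmetry,
\[
\E\msf T\leq2\sum_{a=1}^A\E\bigl(k_a2^{2-k_a}\bigr).
\]
This is at most $8B$, since $\sum_ak_a\leq B$. It is also at most $12A\,\E(2/3)^{k_1}$, since $k2^{2-k}\leq6(2/3)^k$.

Now reveal $\lfloor B/2\rfloor$ disjoint adjacent pairs of $\msf J$ in order. While fewer than $A/2$ successors of symbol $1$ have been found, each pair supplies a new one with probability at least $1/(2A)$. So $k_1$ stochastically dominates the minimum of $A/2$ and a binomial variable with parameters $\lfloor B/2\rfloor$ and $1/(2A)$. Therefore
\[
\E(2/3)^{k_1}\leq(2/3)^{A/2}+\Bigl(1-\frac1{6A}\Bigr)^{\lfloor B/2\rfloor}\leq3e^{-\nu/12}.
\]

If $B\leq A$, then $\eta=1/2$ and $\E\Lambda\leq10B$, as required. If $B>A$, the bounds above give $\E(\msf F+\msf T)=O(Ae^{-\nu/12})=O(A2^{-\nu/9})$. Thus
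\[
\E\Lambda=O\bigl(A(1+\nu)2^{-\nu/9}\bigr)=O\bigl(A2^{-\nu/10}\bigr).
\]
This is $O(K2^{-\lambda/10})$ if $\nu=\lambda$, and it is $O(1)$ if $\nu=A$.
\end{IEEEproof}

\section{Analysis of the Informed Scheme (Proof of Theorem~\ref{thm:informed} and Corollary~\ref{cor:entropy})}
\label{app:informed}

\subsection{A Bound for All Parameters}

Let $\Psi$ be the pattern of $\msf J$, that is, the partition of $\{1,\dots,B\}$ by equality of indices. Writing $(A)_k\defeq A(A-1)\cdots(A-k+1)$, its probability is $P(\Psi)=(A)_{\msf D}/A^B$.

Given $\msf J$ and all symbol lengths $\msf L^A$, the sequence $\msf S$ is uniform over at least $\prod_{a\text{ used}}(2^{\msf L_a}-K)$ values. We have $K2^{-\msf L_a}\leq K2^{-L/2}\leq1/2$, and $\log(1-x)\geq-2x$ on $[0,1/2]$. Hence
\begin{equation}
\label{eq:content}
H(\msf S\mid\msf J,\msf L^A)\geq\bigl(L-2K2^{-L/2}\bigr)\E\msf D\geq(L-1)\E\msf D.
\end{equation}
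The block sequence $\msf Y^B$ determines $\Psi$ and $\msf S$, so
\[
H(\msf Y^B)\geq H(\Psi)+H(\msf S\mid\msf J,\msf L^A)\geq(B-\E\msf D)\log A+(L-1)\E\msf D.
\]
It is in turn determined by $\msf S$ and the $B$ block lengths. Therefore
\begin{equation}
\label{eq:crude}
\Rs\geq H(\msf Y^B)-B\log(2L)\geq L\,\E\msf D+(B-\E\msf D)\log A-O(B\log L).
\end{equation}

Consider copy mode with $p=\lceil\log(2L)\rceil$ and $q=\lceil\log(4AL^2)\rceil$, each capped at $\lceil\log n\rceil$, and use the blocks as phrases. The first $\lceil AL\rceil$ blocks are within reach of the pointers. A repeated block is thus written verbatim only if it comes after these blocks and its symbol is absent from them, which has probability at most $e^{-L}$. The expected length is at most
\[
L\,\E\msf D+(B-\E\msf D)\log A+O(B\log L)+2BLe^{-L}.
\]
Comparing with \eqref{eq:crude} gives
\begin{equation}
\label{eq:copy}
\max\{\Rb,\Ru\}-\Rs\leq O(B\log L).
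\end{equation}
For $L<8$ we have $\delta\geq1/2$, so \eqref{eq:copy} proves the theorem. Assume $L\geq8$ from now on.

\subsection{Upper Bound on $\Rb$}

Let $\msf W\defeq(\Psi,l_1,\dots,l_{\msf U})$. The pattern determines the segments up to the names of the symbols. Given $\Psi$, the $l_u$ are independent, and $l_u$ has the law $P_{\msf L}^{*r_u}$, the $r_u$-fold convolution of $P_{\msf L}$. The nonnegative variable
\[
\msf I\defeq\log\frac1{P(\Psi)}+\sum_{u=1}^{\msf U}\Bigl(l_u+\log\frac1{P_{\msf L}^{*r_u}(l_u)}\Bigr)
\]
therefore has mean $\E\msf I=H(\msf W)+L\,\E\msf D$. We compare both $\Rb$ and $\Rs$ with $\E\msf I$, up to the error
\[
\Delta\defeq1+K2^{-\lambda/10}+BK^22^{-L/20}.
\]

On $\mc G$, Lemma~\ref{lem:chunks} shows that the branch-point encoding is available, with $C=\msf C$ and $U=\msf U$. Its header costs $O(1+\msf F)$ bits. The dictionary choices have total probability $(A)_{\msf U}/A^{\msf C}$. By \eqref{eq:sizes},
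\[
P(\Psi)\leq\frac{(A)_{\msf U}A^{\msf D-\msf U}}{A^B}\leq\frac{(A)_{\msf U}}{A^{\msf C}},
\]
so they cost at most $\log(1/P(\Psi))$. There are at most $\sum_ul_u+2\msf T$ verbatim bits. The chunk lengths satisfy
\[
\mu(l_u+e_u)\geq P_{\msf L}^{*r_u}(l_u)\,g(r_u-1)\,g(|e_u|)\,g(0).
\]
By \eqref{eq:sizes}, Lemma~\ref{lem:chunks}, and \eqref{eq:geometric}, these factors $g$ and the overlaps cost $O(\Lambda)$ altogether. So the length on $\mc G$ is at most $\msf I+O(1+\Lambda)$.

Outside $\mc G$, copy mode uses $O(BL)$ bits. By \eqref{eq:good} and Lemma~\ref{lem:moments},
\begin{equation}
\label{eq:upper}
\Rb\leq\E\msf I+O(\Delta).
\end{equation}

\subsection{Lower Bound on $\Rs$}

The same chunking shows that $\msf S$ nearly determines $\msf W$. To describe $\msf W$ given $\msf S$, spend one bit on whether $\mc G$ holds. If it does, list $r_u-1$, $\max\{e_u,0\}$, and $\max\{-e_u,0\}$ for each distinct chunk, using $g$. The equality pattern of the chunks and the sizes $r_u$ determine $\Psi$, because the distinct segments partition the used symbols. The chunk lengths and the $e_u$ determine the $l_u$. By \eqref{eq:geometric}, this description has $O(1+\Lambda)$ bits.

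If $\mc G$ fails, list all block lengths in $O(B\log L)$ bits. Thus $H(\msf W\mid\msf S)=O(\Delta)$. Since $\msf W$ is a function of $(\msf J,\msf L^A)$, \eqref{eq:content} gives
\begin{align}
\Rs\geq H(\msf S)&=H(\msf W)+H(\msf S\mid\msf W)-H(\msf W\mid\msf S)\notag\\
&\geq H(\msf W)+L\,\E\msf D-2K^22^{-L/2}-O(\Delta)=\E\msf I-O(\Delta).
\label{eq:lower}
\end{align}
So $\Rb-\Rs=O(\Delta)$. Taking the better of this bound and \eqref{eq:copy} proves Theorem~\ref{thm:informed}.

Under the hypothesis of Corollary~\ref{cor:entropy} we have $\Delta\leq3$. Then \eqref{eq:upper}, \eqref{eq:lower}, and $\Rs\leq\Rb$ give $\Rs=\E\msf I+O(1)$. Moreover,
\[
\E(\msf I\mid\Psi)=B\log A-\log(A)_{\msf D}+L\msf D+\sum_uH(P_{\msf L}^{*r_u}).
\]
This equals the expression in the corollary if $\msf D=A$ and $\msf F=0$, and it always differs from that expression by $O(AL)$. The exceptional event has probability at most $Ae^{-\lambda}+2Be^{-\lambda/4}=O(Ae^{-\lambda/5})$. Since $e^{-\lambda/5}\leq(AL)^{-2}$, it contributes $O(1)$.\hfill\IEEEQED

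\section{Analysis of the Universal Scheme (Proof of Theorem~\ref{thm:universal})}
\label{app:universal}

\subsection{Redundancy}

For $L<8$, \eqref{eq:univ_add} follows from \eqref{eq:copy}. Otherwise, take $w$ as in Appendix~\ref{app:chunking}, and compare the universal and the informed branch-point encodings on $\mc G$.
\begin{itemize}
\item The header has $O(\log B+\log\log L)$ bits.
\item The dictionary choices cost $\log(\msf U^{\msf C}/\msf U!)\leq(\msf C-\msf U)\log A+2K$. This is at most $2K$ more than in the informed encoding.
\item The unary quotients take at most $K+(2LK+2wK)/w\leq35K$ bits.
\item For the residues, apply \eqref{eq:laplace} with $\pi$ equal to $\mu$ reduced modulo $w$. Their cost exceeds the informed cost of the lengths by at most $\log\binom{K+w}{K}\leq K\log(1+L/K)+2K$.
\item For the overlaps, apply \eqref{eq:laplace} with $\pi(1)=\eta$, under which $1^j0$ has probability $g(j)$. The excess is at most $\log(B+\msf T)$, whose mean is at most $\log(9B)$.
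\end{itemize}
Outside $\mc G$ we again use copy mode. Adding these terms to \eqref{eq:upper}, subtracting \eqref{eq:lower}, and taking the better of the result and \eqref{eq:copy} proves \eqref{eq:univ_add}.

\subsection{The Ratio for Long Blocks}

We claim that
\begin{equation}
\label{eq:three}
\Rs\geq\max\bigl\{K(L-1)/2,\;B\log(A/(2L)),\;B/5\bigr\}.
\end{equation}
The first bound follows from \eqref{eq:content} and $\E\msf D\geq A(1-e^{-\lambda})\geq K/2$. The second follows from the first inequality in \eqref{eq:crude} and $H(\msf Y^B)\geq H(\msf Y^B\mid\mc X)=B\log A$.

For the third, form $\lfloor A/2\rfloor$ disjoint pairs of symbols, and let $\msf Q$ count the pairs whose first bits differ. Each pair does so with probability at least $1/2$, so $\E\msf Q\geq A/6$. Given $\mc X$ and the previous blocks, a block starts with a prescribed bit with probability at most $1-\msf Q/A$. Every value of $\msf S$ thus has conditional probability at most $(1-\msf Q/A)^B$. Hence $H(\msf S\mid\mc X)\geq B\log(e)/6\geq B/5$.

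By \eqref{eq:three}, $\Rs=\Omega(KL+B)$. Since $\log(B)/(L+B)\leq\log(L)/L$, every term of \eqref{eq:univ_add} other than $\delta B$ is $O(\Rs\log(L)/L)$. The same is true of $\delta B$. Indeed, if $K\leq2^{L/60}$, then $\delta\leq2^{-L/60}$. If $K>2^{L/60}$, then the last two bounds in \eqref{eq:three} give $\Rs=\Omega(BL)$, while $\delta\leq\log L$. This proves the first bound in \eqref{eq:univ_ratio}.

\subsection{The Ratio for Short Blocks}

Use fixed-length mode with $d=\lceil\frac12\log B\rceil$. Condition on $\mc X$, and continue the source indefinitely. The labels (symbol, offset) of its bits form a Markov chain with at most $2AL$ states. Let $\pi_\sigma$ be the law of $d$ consecutive bits, the first of which has label $\sigma$. Let $\pi$ be the average of the $\pi_\sigma$ over the states.

Given the past, a piece equals $z$ with probability at most $\max_\sigma\pi_\sigma(z)\leq2AL\,\pi(z)$. So a sequence $s$ with full pieces $z_1,\dots,z_m$ satisfies
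\[
\sum_{i=1}^m\log\frac1{\pi(z_i)}\leq\log\frac1{\Pp(\msf S=s\mid\mc X)}+m\log(2AL).
\]
We have $m\leq2BL/d$, $\log(2AL)=O(L)$, and $2^d\leq2\sqrt B$. By \eqref{eq:laplace},
\[
\Ru\leq H(\msf S\mid\mc X)+O\bigl(BL^2/\log B+\sqrt B\log(BL)\bigr)\leq\Rs+O(BL^2/\log B).
\]
Together with $\Rs\geq B/5$, this proves the second bound in \eqref{eq:univ_ratio}. Uniform convergence follows by using the first bound for $L\geq(\log B)^{1/3}$ and the second one otherwise.\hfill\IEEEQED

\section{Analysis of the Cost of Universality (Proof of Theorem~\ref{thm:converse})}
\label{app:converse}

Let $x\defeq\log(L/A)\geq4$, $s\defeq\lceil Ax\rceil$, and $m\defeq\lfloor L/2\rfloor$. Then $s\leq4Ax/3$ and $m\geq L/3$, so $m/s\geq2^x/(4x)\geq1$. Draw a uniformly random $s$-element subset $\Theta$ of $\{1,\dots,m\}$. Let $P_{\msf L}$ be uniform on $\{L\pm\theta:\theta\in\Theta\}$, which is admissible and has mean $L$.

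Averaged over $\Theta$, the rate of any fixed prefix-free code is at least $H(\msf S)$, while $\Rs$ is at most $H(\msf S\mid\Theta)+1$. For some value of $\Theta$, the redundancy is therefore at least $I(\Theta;\msf S)-1$.

Let $\msf V=(\msf V_1,\dots,\msf V_{\msf N})$ list the values $|l_u-L|$ over the distinct segments with $r_u=1$. This list is a function of $\msf W$. The description of $\msf W$ on $\mc G$ in Appendix~\ref{app:informed} depends on the parameters only through $A$, $B$, and $L$, and its expected length is $O(A)$. Outside $\mc G$, write $\msf V$ directly in $O(A\log L)$ bits. By \eqref{eq:good} and $A\leq L$, this also contributes $O(A)$. Thus
\begin{equation}
\label{eq:info}
I(\Theta;\msf S)\geq I(\Theta;\msf V)-H(\msf V\mid\msf S)\geq I(\Theta;\msf V)-O(A).
\end{equation}

The number $\msf N\leq A$ depends only on $\msf J$. Given $\msf N$ and $\Theta$, the $\msf V_i$ are independent and uniform on $\Theta$. Suppose that $\msf V_1,\dots,\msf V_{i-1}$ take $j\leq A$ distinct values. Given these variables but not $\Theta$, each of the $j$ values has probability $1/s$ for $\msf V_i$. Every other value has probability $(s-j)/(s(m-j))\leq1/m$. The conditional entropy of $\msf V_i$ therefore exceeds $\log s$ by at least
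\[
(1-j/s)\log(m/s)\geq(1-1/x)(x-\log x-2)\geq x-\log x-3.
\]
Hence $I(\Theta;\msf V)\geq x\,\E\msf N-A(\log x+3)$. By \eqref{eq:info}, it remains to show that $\E\msf N\geq\gamma A$.

By \eqref{eq:sizes}, at most $2\msf F$ symbols lie in segments with $r_u\geq2$. Lemma~\ref{lem:moments} and $\lambda\geq1$ give
\[
\E\msf N\geq A(1-e^{-\lambda})-4Be^{-\lambda/4}\geq A\bigl(1-5\lambda e^{-\lambda/4}\bigr).
\]
Further, a symbol that both forks and joins is a segment by itself. If $A\leq3$, the event $\msf J_1=\msf J_B$ produces such a symbol and has probability at least $1/3$. If $A\geq4$, a given symbol occurs at least twice with probability at least
\[
1-(1-1/A)^A-(1-1/A)^{A-1}\geq1-1/e-27/64>1/5.
\]
Given its set of occurrences, the first two have the same predecessor with probability at most $1/(A-1)\leq1/3$. The same bound holds for the successors of the last two. So the symbol both forks and joins with probability at least $1/15$. In either case $\E\msf N\geq A/15$.\hfill\IEEEQED

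\section{Analysis of Multi-Chunk Deduplication (Proof of Theorem~\ref{thm:multi})}
\label{app:multi}

Since $\Rs\leq2L+B+1\leq4B$, it suffices to show that $\Rm=\Omega(B\log\log L)$. The law of $(\msf X_1,\msf X_2)$ is within total variation $2^{-L}$ of that of independent uniform strings. We estimate probabilities of events about the alphabet under the latter law.

Suppose first that $2^M\geq L/\sqrt{\log L}$. Increasing events of independent bits are positively correlated \cite{harris60}. So both symbols start with $1$ and avoid $0^M$ with probability at least $\frac14(1-2^{-M})^{2L}\geq L^{-o(1)}$. In that case $\msf S$ is a single chunk and is written verbatim. Thus $\Rm\geq BL^{1-o(1)}$.

Suppose now that $2^M<L/\sqrt{\log L}$. Set $r\defeq2^{M-1}\geq M$ and $k\defeq\lfloor(\log L)^{1/3}\rfloor$. We claim that, with probability $1-o(1)$ uniformly in $M$, each symbol chunked on its own has at least $k$ distinct complete chunks.
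\begin{itemize}
\item Let $r\geq\log\log L$. The chunks of an infinite uniform string are independent and have mean length at most $r+2^{M+1}$. By Markov's inequality, the first $k$ fit into $L$ bits with probability $1-o(1)$. Some two of them coincide with probability at most $k^22^{-r}=o(1)$.
\item Let $r<\log\log L$. The strings $0^r1^j0^r$, $1\leq j\leq k$, have length $o(\log L)$, so all of them occur with probability $1-o(1)$. A chunk ends within any $r$ consecutive zeros, and a complete chunk never ends in a one. The $j$th string therefore yields a complete chunk with exactly $j$ ones.
\end{itemize}

Fix an alphabet with this property. After the first block, the dictionary has at least $k$ entries. Both symbols contain $0^M$, so each chunk of $\msf S$ has length at most $r+2L\leq3L$ and meets at most four blocks.

Call a chunk \emph{leading} if it is new or if it is the first chunk of a group encoded by a pointer. Let $\xi_b\defeq\msf J_b$ if block $b$ meets a leading chunk, and $\xi_b\defeq*$ otherwise. In the second case, the block lies within a pointer group whose first chunk is complete before the block starts. Chunking and grouping proceed greedily from left to right. The preceding blocks thus determine where this group starts and from where it is copied, and hence they determine block $b$.

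By induction, $\xi_1,\dots,\xi_B$ determine $\msf J$. Let $\beta$ be the expected fraction of blocks that meet a leading chunk, and let $h$ be the binary entropy function. By concavity,
\[
B=H(\msf J)\leq\sum_{b=1}^BH(\xi_b)\leq B\bigl(h(\beta)+\beta\bigr),
\]
which forces $\beta\geq1/5$.

In expectation, at least $(B/5-4)/4$ leading chunks therefore start after the first block. Each of them either incurs a pointer of at least $\log k$ bits or is new and written verbatim. New chunks are distinct, so at most $2k$ of them are shorter than $\log k$. Consequently,
\[
\Rm\geq(1-o(1))\,(B/20-1-2k)\log k=\Omega(B\log\log L),
\]
which completes the proof.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{muthitacharoen01}
A.~Muthitacharoen, B.~Chen, and D.~Mazi\`eres, ``A low-bandwidth network file system,'' in \emph{Proc. ACM SOSP}, 2001.

\bibitem{niesen19}
U.~Niesen, ``An information-theoretic analysis of deduplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019, arXiv:1701.04451.

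\bibitem{lou22}
H.~Lou and F.~Farnoud, ``Data deduplication with random substitutions,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022, arXiv:2107.00490.

\bibitem{motamen26}
S.~Motamen, H.~Lou, and F.~Farnoud, ``Asymptotic analysis of data deduplication under a constant edit model,'' arXiv:2611.09842, 2026.

\bibitem{vestergaard19}
R.~Vestergaard, Q.~Zhang, and D.~E. Lucani, ``Generalized deduplication: Bounds, convergence, and asymptotic properties,'' arXiv:1901.02720, 2019.

\bibitem{harris55}
Z.~S. Harris, ``From phoneme to morpheme,'' \emph{Language}, vol.~31, 1955.

\bibitem{chikhi19}
R.~Chikhi, J.~Holub, and P.~Medvedev, ``Data structures to represent a set of $k$-long DNA sequences,'' arXiv:1903.12312, 2019.

\bibitem{furuya18}
I.~Furuya, T.~Takagi, Y.~Nakashima, S.~Inenaga, H.~Bannai, and T.~Kida, ``MR-RePair: Grammar compression based on maximal repeats,'' arXiv:1811.04596, 2018.

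\bibitem{kruus10}
E.~Kruus, C.~Ungureanu, and C.~Dubnicki, ``Bimodal content defined chunking for backup streams,'' in \emph{Proc. USENIX FAST}, 2010.

\bibitem{lu10}
G.~Lu, Y.~Jin, and D.~H.~C. Du, ``Frequency based chunking for data de-duplication,'' in \emph{Proc. IEEE MASCOTS}, 2010.

\bibitem{orlitsky04}
A.~Orlitsky, N.~P. Santhanam, and J.~Zhang, ``Universal compression of memoryless sources over unknown alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{santhanam04}
A.~Orlitsky and N.~P. Santhanam, ``Speaking of infinity,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{davisson73}
L.~D. Davisson, ``Universal noiseless coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.

\bibitem{elias75}
P.~Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.

\bibitem{witten87}
I.~H. Witten, R.~M. Neal, and J.~G. Cleary, ``Arithmetic coding for data compression,'' \emph{Commun. ACM}, vol.~30, 1987.

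\bibitem{ziv77}
J.~Ziv and A.~Lempel, ``A universal algorithm for sequential data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, 1977.

\bibitem{harris60}
T.~E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~56, 1960.

\end{thebibliography}

\end{document}
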